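\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,cite,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}

\newcommand{\free}[1]{\langle #1 \rangle}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\s}{\subseteq}
\newcommand{\ov}{\overline}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\ga}{v}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
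\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}

\title{Indecomposable and simple square-free solutions\\ of the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    Rump proved that a finite square-free involutive non-degenerate solution of the Yang--Baxter equation with more than one element
    is decomposable. We extend this theorem to all finite non-degenerate solutions: a square-free solution is indecomposable if and
    only if its derived quandle is connected. We then show that a simple square-free solution is given by an affine quandle over a
    finite field, unless the smallest non-zero ideal of its permutation skew left brace has perfect additive group. This classifies
    the simple square-free solutions of solvable type and those of prime power cardinality. In the perfect case we construct two
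    infinite families of simple square-free solutions that are not quandles.
\end{abstract}

\maketitle

\section{Introduction}

Following Drinfeld \cite{Dr}, a \emph{set-theoretic solution of the Yang--Baxter equation} is a non-empty set $X$ together with a map
\[r\colon X\times X\to X\times X,\qquad r(x,y)=(\lambda_x(y),\rho_y(x)),\]
such that $r\times\id$ and ${\id}\times r$ satisfy the braid relation. In this paper a \emph{solution} is always finite and
\emph{non-degenerate}, that is, all $\lambda_x$ and $\rho_y$ are permutations. It is \emph{involutive} if $r^2=\id$, and
\emph{square-free} if $r(x,x)=(x,x)$ for all $x\in X$. Attempts at classification concentrate on two kinds of building blocks.
A solution is \emph{indecomposable} if it is not a disjoint union of two non-empty subsolutions. It is \emph{simple} if $|X|>1$
and every epimorphism of solutions defined on it is bijective or constant.

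The basic theorem on decomposability is due to Rump \cite{Ru}, who confirmed a conjecture of Gateva-Ivanova: a square-free involutive
solution with more than one element is decomposable. Later criteria for involutive solutions \cite{RV,CS,LRV} are modelled on this
result, and are stated in terms of the \emph{diagonal map} $\mf{q}(x)=\lambda_x^{-1}(x)$.

For non-involutive solutions the statement cannot remain true as it stands. Every solution has a \emph{derived solution} \cite{So}
\[r'(x,y)=(y,\sigma_y(x)),\quad\text{where}\quad\sigma_y(x)=\lambda_y\rho_{\lambda_x^{-1}(y)}(x).\]
The operation $x\triangleleft y=\sigma_y(x)$ makes $X$ a rack, which is a quandle if $r$ is square-free and is trivial if $r$ is
involutive. The orbits of the group $\mc{C}=\free{\sigma_x:x\in X}$ are the \emph{components} of this rack, and the rack is
\emph{connected} if there is only one component. Each connected quandle is itself an indecomposable square-free solution.
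Motivated by questions of Gateva-Ivanova \cite{GI}, Castelli, Mazzotta and Stefanelli \cite{CMS} constructed further ones, which are
not self-distributive. They also observed that a solution with connected derived rack is indecomposable. The converse is false in
general, as every indecomposable involutive solution with more than one element shows. The best extension of Rump's theorem that we
know of is due to Colazzo and Van Antwerpen \cite[Proposition 5.4]{CV}: a square-free solution with nilpotent derived monoid is
decomposable.

Our main result says that a connected derived quandle is the only obstruction.

\begin{theorem}\label{main}
    A finite non-degenerate square-free solution of the Yang--Baxter equation is indecomposable if and only if its derived
    quandle is connected. More generally, this holds for every finite non-degenerate solution whose diagonal map preserves each
    component of the derived rack.
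\end{theorem}

For involutive solutions this is Rump's theorem. It also contains the nilpotent case of \cite{CV}, and it shows that the cardinalities
of indecomposable square-free solutions are exactly those of connected quandles (Corollary~\ref{consequences}).

Theorem~\ref{main} gives access to the simple square-free solutions. Simple quandles were classified by Joyce \cite{Jo} and by
Andruskiewitsch and Gra\~na \cite{AG}. Colazzo, Jespers, Kubat and Van Antwerpen \cite{CJKV} characterised all simple solutions by means
of the permutation skew left brace $B$. Apart from the Lyubashenko solutions $r(x,y)=(\lambda(y),\rho(x))$, a simple solution embeds
in $B$, and $B$ has a smallest non-zero ideal $V$. They classified the solutions with $B^{(3)}=0$, for which $\lambda_x$ does not depend
on $x$, and left open the case $B^{(2)}=B^{(3)}\ne0$. A square-free solution for which $\lambda_x$ does not depend on $x$ is a quandle.
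So all other simple square-free solutions belong to the open case.

\begin{theorem}\label{simple}
    Let $(X,r)$ be a simple square-free solution with $|X|\ge3$, let $B$ be its permutation skew left brace, and let $V$ be the
    smallest non-zero ideal of $B$. Then $V$ is the commutator subgroup of $(B,+)$. If $(V,+)$ is not perfect, then $X$ can be
    identified with a finite field $\mb{F}_p(t)$, where $t\ne0,1$, in such a way that
    \begin{equation}\label{affine}
        r(x,y)=(y,\,tx+(1-t)y)\qquad\text{or}\qquad r(x,y)=((1-t)x+ty,\,x).
    \end{equation}
    Conversely, the solutions \eqref{affine} are simple and square-free. They are the only simple square-free solutions with
    $|X|\ge3$ for which $\mc{C}$ is solvable or $|X|$ is a prime power.
\end{theorem}

We do not classify the solutions with $(V,+)$ perfect. Section~\ref{secEx} shows that they include infinitely many that are not
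quandles, and infinitely many whose derived quandle is not simple.

In Section~\ref{secSys} we turn Theorem~\ref{main} into a statement about a skew left brace acting primitively on a set.
If the permutation group is solvable, a Sylow argument finishes the proof, much as in the involutive case. Otherwise we show that
the non-abelian socle of the primitive group is still induced by a proper sub skew left brace. This needs a study of transitive
affine actions (Section~\ref{secAff}) and of transitive product actions (Section~\ref{secProd}), and it depends on the classification
of finite simple groups. The group $\PSL_2(7)$ needs separate treatment because it acts transitively on $\mb{F}_2^3$ by affine maps.
Its special role for skew left braces was found by Byott \cite{By}; see also \cite{DFT}.
Theorem~\ref{simple} is proved in Section~\ref{secSimple}.

\section{Preliminaries}

All groups are finite. A \emph{skew left brace} \cite{GV} is a set $B$ with two group operations satisfying
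$a\circ(b+c)=a\circ b-a+a\circ c$. The maps $\lambda_a(b)=-a+a\circ b$ define an action of $(B,\circ)$ on $(B,+)$ by automorphisms.
A $\lambda$-invariant additive subgroup is a sub skew left brace. There is an associated solution
$r_B(a,b)=(\lambda_a(b),\lambda_a(b)^{-1}\circ a\circ b)$, and for it $\sigma_b(a)=-b+a+b$.

We use the following facts from \cite[Sections 2 and 3]{CJKV}. The permutation skew left brace $B=\mc{G}(X,r)$ of a solution is finite,
and it is additively generated by elements $\ga_x$ with $x\in X$. The group $(B,\circ)$ acts on $X$ by permutations $\lambda_a$, where
$\lambda_{\ga_x}=\lambda_x$, and
\begin{equation}\label{basic}
    \lambda_a(\ga_x)=\ga_{\lambda_a(x)},\qquad -\ga_y+\ga_x+\ga_y=\ga_{\sigma_y(x)},\qquad
    \lambda_a\sigma_x\lambda_a^{-1}=\sigma_{\lambda_a(x)}.
\end{equation}
The solution is indecomposable if and only if the $\lambda_x$ and the $\sigma_x$ together generate a transitive group.
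A simple solution with $|X|\ge3$ is indecomposable. If it is not a Lyubashenko solution, then $x\mapsto\ga_x$ embeds it in $(B,r_B)$,
and the additive subgroup generated by all $\ga_x-\ga_y$ is the smallest non-zero ideal of $B$. An epimorphism of solutions is also
an epimorphism of their derived solutions. Hence a solution with simple derived solution is simple.

\begin{lem}\label{span}
    Let $B$ be a finite skew left brace, let $H$ be a subgroup of $(B,\circ)$, and let $Y\s H$ satisfy $\lambda_h(Y)=Y$ for all
    $h\in H$. Then $\free{Y}_+\s H$.
\end{lem}
\begin{proof}
    If $h\in H$ and $y\in Y$, then $h+y=h\circ\lambda_h^{-1}(y)\in H$.
\end{proof}

We write $n_p$ for the $p$-part of an integer $n$. In a transitive group of degree $n$, every orbit of a Sylow $p$-subgroup has length
divisible by $n_p$, and some orbit has length $n_p$. A transitive nilpotent group of degree greater than $1$ is not generated by elements
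with fixed points, because a maximal subgroup containing a point stabiliser is normal.

We need the O'Nan--Scott theorem \cite{LPS} in the following form. Let $\Gamma$ be a primitive group on $I$ that is not of affine type.
Its socle $F=\prod_{t\in\mc{T}}T_t$ is a direct product of isomorphic non-abelian simple groups and has trivial centraliser.
For $i\in I$, the stabiliser $F_i$ is of one of three types.
\begin{enumerate}
    \item[(i)] $F_i=\prod_tR_t$, where the $R_t$ are isomorphic and $1<R_t<T_t$.
    \item[(ii)] $F_i=1$, and $\Gamma_i$ acts faithfully on $\mc{T}$.
    \item[(iii)] There is a $\Gamma$-invariant partition of $\mc{T}$ into \emph{strips} $\Sigma$ with $|\Sigma|\ge2$, and $F_i$ is a
    product of full diagonal subgroups of the groups $F_\Sigma=\prod_{t\in\Sigma}T_t$.
\end{enumerate}
Either $F$ is the only minimal normal subgroup of $\Gamma$, or the type is (iii) and there are exactly two, both regular.

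We also use two further results on a non-abelian simple group $S$. The first is Guralnick's theorem \cite[Theorem 1]{Gu}.
If $R$ is a subgroup of prime power index $p^a>1$ in $S$, then one of the following holds:
\begin{enumerate}
    \item[(a)] $S=\Alt(p^a)$ and $R\cong\Alt(p^a-1)$;
    \item[(b)] $S=\PSL_n(q)$ with $n$ prime, $R$ is the stabiliser of a line or of a hyperplane, and $p^a=(q^n-1)/(q-1)$;
    \item[(c)] $(S,R)$ is $(\PSL_2(11),\Alt(5))$, $(M_{11},M_{10})$ or $(M_{23},M_{22})$, and $a=1$;
    \item[(d)] $S=\PSU_4(2)$ and $R$ is parabolic of index $27$.
\end{enumerate}
In particular, for given $S$ and $p$ these subgroups have the same index. They form at most two conjugacy classes, and at most one
if $p=2$. The second result is that some non-principal irreducible character of $S$ extends to a rational-valued character of
$\Aut(S)$ \cite[Lemma 4.1]{HSTV}.

\begin{lem}\label{prime}
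    Every non-abelian simple group $S$ has a non-trivial cyclic Sylow $p$-subgroup for some prime $p\ge5$ that does not divide $|\Out(S)|$.
\end{lem}
\begin{proof}
    The largest prime divisor of $|S|$ works for the alternating and sporadic groups, for the Tits group, for $\PSL_2(\ell)$ with $\ell$
    prime, and for $\PSL_2(8)$, $\PSL_3(4)$, $\PSL_6(2)$, $\PSU_4(2)$, $\PSp_6(2)$ and $\mathrm{P}\Omega_8^+(2)$. Any other $S$ is of Lie
    type over $\mb{F}_q$, where $q=\ell^f$ with $\ell$ prime. Let $e$ be maximal such that the cyclotomic polynomial $\Phi_e$ occurs
    in the order formula of $S$. It occurs exactly once, $fe\ge3$, and $\ell^{fe}\ne2^6$. By Zsigmondy's theorem, $\ell^{fe}-1$ has a
    primitive prime divisor $p$. The Sylow $p$-subgroups of $S$ are cyclic \cite[Section 4.10]{GLS}. Since $p\equiv1\pmod{fe}$,
    we have $p\ge5$ and $p>f$. Moreover, $p\nmid q^2-1$ unless $S=\PSL_2(q)$. So $p$ does not divide the order of an outer field, graph
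    or diagonal automorphism.
\end{proof}

\begin{lem}\label{colour}
    Let $\Pi$ be a $2$-subgroup of $\Sym(\Sigma)$. Then some map $c\colon\Sigma\to\{1,2,3\}$ has trivial stabiliser in $\Pi$.
\end{lem}
\begin{proof}
    The orbits can be coloured separately, so we may take for $\Pi$ a Sylow $2$-subgroup of $\Sym(2^k)$. We show that it has at least three
    regular orbits on colourings. This is clear for $k=0$. To pass from $k$ to $k+1$, colour the two halves using two different regular
    orbits. This gives $\binom32=3$ regular orbits.
\end{proof}

\section{Square-free solutions versus skew left braces}\label{secSys}

A \emph{square-free system} consists of a finite skew left brace $B$, an action of $(B,\circ)$ on a finite set $I$, and normal subgroups
$B_i$ of $(B,+)$, for $i\in I$, such that
\[B=\sum_{i\in I}B_i,\qquad\lambda_a(B_i)=B_{ai}\ \text{ for }a\in B,\qquad\text{every element of $B_i$ fixes $i$}.\]
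Each $B_i$ is then a subgroup of $(B,\circ)$ as well. For $J\s I$ put $B_J=\sum_{i\in J}B_i$. If $J$ is a class of an invariant partition
of $I$, then $B_J$ stabilises $J$, by Lemma~\ref{span} applied to the stabiliser of $J$ and the set $\bigcup_{i\in J}B_i$. So the classes
of an invariant partition again index a square-free system.

\begin{thm}\label{system}
    If $(B,\circ)$ acts transitively on the index set $I$ of a square-free system, then $|I|=1$.
\end{thm}

The proof is completed in Section~\ref{secProd}. We first deduce the main result.

\begin{proof}[Proof of Theorem~\ref{main}]
    If the derived rack is connected, then $(X,r)$ is indecomposable. Conversely, assume that $(X,r)$ is indecomposable and that $\mf{q}$
    preserves each component $X_i$, where $i\in I$. Let $B=\mc{G}(X,r)$ and $B_i=\free{\ga_x:x\in X_i}_+$. By \eqref{basic}, the group
    $(B,\circ)$ permutes the components, each $B_i$ is normal in $(B,+)$, and $\lambda_a(B_i)=B_{ai}$. The action on $I$ is transitive
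    by indecomposability. If $x\in X_i$, then $\lambda_x^{-1}(x)\in X_i$, so $\ga_x$ fixes $i$. By Lemma~\ref{span}, all of $B_i$ fixes $i$.
    Hence $|I|=1$ by Theorem~\ref{system}.
\end{proof}

The first assertion of the next lemma is Truman's analogue of Sylow's theorem \cite{Tr}. We include a proof.

\begin{lem}\label{sylow}
    Let $p$ be a prime. Every finite skew left brace $B$ has a sub skew left brace $P$ of order $|B|_p$. In a square-free system,
    $P\cap B_i$ is a Sylow $p$-subgroup of $(B_i,\circ)$ for each $i$. If $J\s I$ is $P$-invariant and $B_J=B$, then $(P,\circ)$ is generated
    by the subgroups $P\cap B_i$ with $i\in J$.
\end{lem}
\begin{proof}
    The group $(B,\circ)$ permutes the cosets of the Sylow $p$-subgroups of $(B,+)$, and the number of these cosets is prime to $p$.
    So a Sylow $p$-subgroup $P$ of $(B,\circ)$ stabilises one of them. After conjugating, we may assume that this coset contains $0$.
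    It is then an additive subgroup and is equal to $P$.

    Since $B_i$ is normal in $(B,+)$, we have $|P\cap B_i|=|B_i|_p$. If $B_J=B$, then $P=\sum_{i\in J}(P\cap B_i)$. Now apply
    Lemma~\ref{span} to the set $\bigcup_{i\in J}(P\cap B_i)$ and the multiplicative subgroup that it generates.
\end{proof}

Suppose that $(B,\circ)$ acts primitively on $I$, with $|I|>1$. Let $\Gamma$ and $N_i$ be the images of $B$ and $B_i$ in $\Sym(I)$.
By Lemma~\ref{sylow}, they satisfy the following hypothesis.

\begin{quote}
    $(*)$\quad $\Gamma$ is primitive on $I$, with $|I|>1$, and $N_i\le\Gamma_i$ for $i\in I$. For every prime $p$ there is a Sylow
    $p$-subgroup $P$ of $\Gamma$ such that each $P\cap N_i$ is a Sylow $p$-subgroup of $N_i$, and the subgroups $P\cap N_i$ generate $P$.
\end{quote}

Under $(*)$, the degree $|I|$ is not a prime power. Otherwise $P$ would be a transitive $p$-group generated by elements with fixed points.
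A solvable primitive group has prime power degree, so Theorem~\ref{system} is already proved when $(B,\circ)$ is solvable. In general,
$\Gamma$ is not of affine type, and we write $F=\prod_{t\in\mc{T}}T_t$ for its socle.

\begin{lem}\label{psl}
    Assume $(*)$, and assume that the $T_t$ are isomorphic to $T=\PSL_2(7)$.
    \begin{enumerate}
        \item $\Gamma$ is not of type \textup{(i)}.
        \item If $\Gamma$ is of type \textup{(ii)}, then some $N_i$ has odd order.
        \item If $\Gamma$ is of type \textup{(iii)}, then there is an $i\in I$ with the following property: a $2$-subgroup of $N_i$
        that stabilises a strip $\Sigma$ induces at most four automorphisms of $F_\Sigma$.
    \end{enumerate}
\end{lem}
\begin{proof}
    Recall that $|\Out(T)|=2$, and that a proper subgroup of $T$ of order divisible by $7$ lies in a Sylow $7$-normaliser, which has
    order $21$. The Sylow $2$-subgroups of $T\cong\GL_3(2)$ are the stabilisers of the flags of the Fano plane. They are
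    self-normalising. Those of two adjacent flags meet in a group of order $4$, and those of two opposite flags meet trivially.

    (1) Suppose that the type is (i). If $7$ divides $|R_t|$, then $\Gamma_i$ normalises a Sylow $7$-subgroup of $F$. By maximality it is
    the full normaliser, so $|I|=8^{|\mc{T}|}$, which is impossible. Thus $R_t$ is a non-trivial $7'$-group, and no automorphism of
    $T_t$ of order $7$ normalises it.

    Take $P$ as in $(*)$ for $p=7$, and let $\mc{O}$ be an orbit of $P$ on $\mc{T}$. Then $P$ acts on $\prod_{t\in\mc{O}}T_t$ through
    a subgroup of $C_7\wr\Sym(\mc{O})$. The product of the entries is a homomorphism $P\to C_7$, and it is non-trivial on $P\cap T_t$.
    Let $g\in P\cap\Gamma_i$. A power of $g$ that normalises $T_t$ also normalises $R_t$, so it centralises $T_t$. Hence the entries of
    $g$ have trivial product along each cycle. So all the $P\cap N_i$ lie in the kernel, contrary to $(*)$.

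    For the other two parts, take $P$ as in $(*)$ for $p=2$, and put $D_t=P\cap T_t$.

    (2) Choose $i_0$ such that $P_0=P\cap\Gamma_{i_0}$ is a Sylow subgroup of $\Gamma_{i_0}$. Then $P=(P\cap F)P_0$. For $f=(f_t)\in F$, put
    $c(t)=|D_t\cap f_tD_tf_t^{-1}|$. The values $1$, $4$ and $8$ can be prescribed freely. By Lemma~\ref{colour}, we can therefore choose $f$
    such that $c$ has trivial stabiliser in $P_0$. Suppose that $dh$ fixes $i=f(i_0)$, where $d\in P\cap F$ and $h\in P_0$. Since $F$ is
    regular, $d\,hfh^{-1}=f$. It follows that $h$ preserves $c$, so $h=1$ and $d=1$. Thus $P\cap\Gamma_i=1$, and $|N_i|$ is odd.

    (3) Fix three distinct Sylow $2$-subgroups $S_1,S_2,S_3$ of $T$ with $S_1\cap S_2=1$. For each strip $\Sigma$, choose a map
    $c\colon\Sigma\to\{1,2,3\}$ that has trivial stabiliser in the group induced on $\Sigma$ by its stabiliser in $P$. As $|\Sigma|\ge2$,
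    we may assume that $c$ takes the values $1$ and $2$. The diagonal subgroup $F_i\cap F_\Sigma$ identifies all $T_t$, for $t\in\Sigma$,
    with $T$. By moving $i$ with an element of $F$, we can change these identifications by arbitrary inner automorphisms, independently
    in all strips. So we can choose $i$ such that $D_t$ corresponds to $S_{c(t)}$ for every $t$.

    An element of $P\cap\Gamma_i$ that stabilises $\Sigma$ acts on $F_\Sigma$ as a pair $(\alpha,\pi)\in\Aut(T)\times\Sym(\Sigma)$, and
    $\alpha(S_{c(t)})=S_{c(\pi t)}$. These pairs form a $2$-group, which permutes the set $\{S_{c(t)}:t\in\Sigma\}$ of size at most $3$.
    The kernel of this action has index at most $2$. For a pair in the kernel, $\pi$ preserves $c$ and is therefore trivial, while
    $\alpha$ normalises $S_1$ and $S_2$. No non-trivial inner automorphism normalises both, so the kernel has order at most $2$.
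    Hence there are at most four pairs. Finally, every $2$-subgroup of $N_i$ is conjugate in $N_i$ to a subgroup of $P\cap\Gamma_i$.
\end{proof}

From now on, when $(*)$ holds, we call a group $U$ \emph{full} if it comes with a homomorphism $u\mapsto\bar u$ to $\Gamma$ whose image
$\ov{U}$ contains $F$. Subgroups of $U$ carry the restricted homomorphism, and $M$ denotes the kernel. A full group is transitive on $I$.
The next two sections show that certain point stabilisers in a full group are again full.

\section{Affine actions}\label{secAff}

In this section $A$ is a finite vector space over $\mb{F}_p$. If a group acts on $A$ by affine maps, then the linear parts make $A$
a module, and commutators and centralisers refer to this module. The property that all orbits have $p$-power length passes to
subnormal subgroups and to quotients of $A$.

\begin{lem}\label{simpleaff}
    Let a non-abelian simple group $T$ act non-trivially on $A$ by affine maps, with all orbits of $p$-power length. Then $p=2$ and
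    $T\cong\PSL_2(7)$. The module $A$ has exactly one non-trivial composition factor $W$. It has order $8$, it is a quotient of $A$,
    and the induced affine action of $T$ on $W$ is $2$-transitive.
\end{lem}
\begin{proof}
    Since $T$ is perfect, it does not act by translations. Assume first that $A$ is irreducible, and let $R\le T$ have $p$-power index.
    A Sylow $p$-subgroup of $T$ is transitive on $T/R$, so the only irreducible quotient of $\mb{F}_p[T/R]$ is the trivial module. Hence
    $C_A(R)=0$, and $R$ fixes at most one point of $A$. It follows that $T$ has no fixed point, and that points in different orbits have
    non-conjugate stabilisers. By Guralnick's theorem, $|A|=p^a$, or else $p$ is odd and $|A|=2p^a$. The latter is absurd. So $T$ is
    transitive and embeds in $\GL_a(p)$. This excludes case (c). It also excludes (d), since $|\GL_3(3)|<|\PSU_4(2)|$.

    In cases (a) and (b), the group $T$ has an element of order $p^a$ if $p$ is odd, and one of order $2^{a-1}$ if $p=2$. This is clear for
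    $\Alt(p^a)$ and for $\PSL_2(q)$. For $\PSL_n(q)$ with $n$ odd we use a Singer cycle. Here $n\nmid q-1$, since otherwise
    $p^a\equiv n\pmod{n^2}$ and $a=1$. An element of order $p^e$ in $\GL_a(p)$ requires $p^{e-1}<a$. So $p=2$ and $a\le3$.
    Therefore $T\cong\GL_3(2)\cong\PSL_2(7)$ and $|A|=8$, and the action is the one on the projective line over $\mb{F}_7$.

    In general, put $A_1=[A,T]$. As $T$ is perfect, it preserves every coset of $A_1$, and $[A_1,T]=A_1\ne0$. Let $W=A_1/A_2$ be an
    irreducible quotient of $A_1$; it is non-trivial. Apply the first part to the cosets of $W$ in $A/A_2$. We obtain $p=2$,
    $T\cong\PSL_2(7)$ and $|W|=8$, and $T$ is transitive on each of these cosets. So $T$ has no fixed point in $A$, and all its orbits have
    length $8$. An element of order $7$ therefore fixes exactly $|A|/8$ points. Its centraliser in $A$ has codimension $3$, so $W$ is the only
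    non-trivial composition factor.

    For $b\in A/A_2$, the cocycle $g\mapsto g(b)-b$ has a class in $H^1(T,W)$, which is a group of order $2$. The class is non-zero, because
    $T$ fixes no point of $b+W$. So it does not depend on $b$. Comparing $b$ with $0$, we see that the cocycle of $b$ for the linear action
    is a coboundary. Thus $A/A_2=W\oplus C_{A/A_2}(T)$, and $W$ is a quotient of $A$. The first part applies to this quotient.
\end{proof}

\begin{lem}\label{semisimple}
    Let $H$ act on $A$ by affine maps, with all orbits of $p$-power length, and assume that $A$ is a semisimple module.
    Then the orbits of $H$ are the cosets of a subspace.
\end{lem}
\begin{proof}
    We may assume that $H$ is faithful and non-trivial. By induction on $|A|$, it suffices to find a submodule $A'\ne0$ such that every
    orbit is a union of cosets of $A'$. If $H$ contains non-trivial translations, they provide $A'$. Otherwise the linear action is
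    faithful, and $H$ has no non-trivial normal $p$-subgroup. A minimal normal subgroup $Q$ of $H$ is not a $p'$-group either, since
    its orbits have $p$-power length. So $Q$ is a product of non-abelian simple groups $T$. By Clifford's theorem,
    $A=[A,T]\oplus C_A(T)$, and Lemma~\ref{simpleaff} shows that the orbits of $T$ are the cosets of $[A,T]$.
    Take $A'=[A,Q]=\sum_T[A,T]$.
\end{proof}

\begin{prop}\label{affprop}
    Assume $(*)$. Let a full group $U$ act transitively by affine maps on $A=\sum_{i\in I}A_i$, where the $A_i$ are subspaces. Suppose that:
    \begin{enumerate}
        \item the linear part of each $u\in U$ maps $A_i$ onto $A_{\bar ui}$;
        \item $A$ is a semisimple $M$-module;
        \item every point of $A_i$ has the form $u(0)$ with $\bar u\in N_i$.
    \end{enumerate}
    Then the stabiliser $U_0$ is full.
\end{prop}
\begin{proof}
    By Lemma~\ref{semisimple}, the orbits of $M$ are the cosets of a subspace, and this subspace is a $U$-submodule. In the quotient,
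    the stabiliser of $0$ is $MU_0$. So we may assume that $U=\ov{U}\le\Gamma$. Let $\mc{T}'$ be the set of those $t$ for which $T_t$ acts
    non-trivially on $A$. It suffices to show that $\mc{T}'$ is empty, so suppose that it is not.

    By Lemma~\ref{simpleaff}, we have $p=2$ and $T_t\cong\PSL_2(7)$, and for each $t\in\mc{T}'$ there is a quotient $A\to W_t$ of order $8$.
    Its kernel is the largest $T_t$-submodule all of whose composition factors are trivial. So $U$ permutes these kernels, and it acts
    affinely on $W=\bigoplus_{t\in\mc{T}'}W_t$ in such a way that the linear map $A\to W$ is equivariant. An element that centralises
    $T_t$ acts trivially on $W_t$, since $T_t$ is $2$-transitive there.

    Let $Z_i$ be the image of $A_i$ in $W$. It is an $F_i$-submodule. Since the $A_i$ span $A$ and are permuted transitively by $F$,
    each $Z_i$ has non-zero projection to each $W_t$. The elements $u\in U\cap N_i$ with $u(0)\in A_i$ form a subgroup, which is transitive
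    on $Z_i$ by (3). A Sylow $2$-subgroup $E_i$ of it is still transitive on $Z_i$. In particular, every $N_i$ has even order.
    By Lemma~\ref{psl}, $\Gamma$ is of type (iii).

    Take $i$ as in Lemma~\ref{psl}(3), and a strip $\Sigma$ that meets $\mc{T}'$. Group the coordinates of $W$ according to strips, and write
    $W_\Sigma$ for the summand belonging to $\Sigma$. The subspace $Z=[Z_i,F_i\cap F_\Sigma]$ lies in $Z_i\cap W_\Sigma$. It projects onto
    $W_t$ for $t\in\Sigma\cap\mc{T}'$, so $|Z|\ge8$. Given $z\in Z$, choose $g\in E_i$ with $g(0)=z$. For every strip $\Sigma'\ne\Sigma$
    that meets $\mc{T}'$, the element $g$ maps the origin of $W_{g^{-1}\Sigma'}$ to the origin of $W_{\Sigma'}$. It maps the origin of
    $W_{g^{-1}\Sigma}$ to $z$. Hence the least positive power of $g$ that stabilises $\Sigma$ maps the origin of $W_\Sigma$ to $z$.
    So the stabiliser of $\Sigma$ in $E_i$ has an orbit of length at least $8$ on $W_\Sigma$. It therefore induces at least eight
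    automorphisms of $F_\Sigma$, contrary to the choice of $i$.
\end{proof}

\section{Product actions}\label{secProd}

A group \emph{acts on the product} $Y=\prod_{J\in\mc{J}}Y_J$ if it acts on $\mc{J}$ and each element $h$ is given by bijections
$Y_J\to Y_{hJ}$. The \emph{component} at $J$ is the group induced on $Y_J$ by the stabiliser of $J$. The character argument in the next
proof elaborates on an idea used by Guralnick and Navarro \cite{GN}.

\begin{lem}\label{product}
    Let $H\le\Sym(Y)$ act on the product $Y=\prod_{J\in\mc{J}}Y_J$, transitively on both $Y$ and $\mc{J}$. Assume that $|Y_J|>1$ and that
    the components are primitive and not of affine type. Then $H$ has a non-abelian minimal normal subgroup $Q$ such that $QC_H(Q)$ acts
    trivially on $\mc{J}$, and either $Q$ is transitive on $Y$ or some prime divides $|Q|$ but not $|Y|$.
\end{lem}
\begin{proof}
    Let $S_e$, for $e\in E$, be the simple factors of the socles of all the components. We view each of them as a group of permutations of $Y$
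    that moves only one coordinate. They are isomorphic to a single group $S$ and are permuted by $H$. Put $\tilde Q=H\cap\prod_eS_e$.
    Then $|H:\tilde Q|$ divides $|\Out(S)|^{|E|}\,|E|!$. So, for $p$ as in Lemma~\ref{prime},
    \begin{equation}\label{index}
        |H:\tilde Q|_p<p^{|E|/4}.
    \end{equation}
    The action of $H$ on $\mc{J}$ is not faithful, because $|Y_J|^{|\mc{J}|}$ does not divide $|\mc{J}|!$. A minimal normal subgroup of $H$
    in the kernel of this action projects into the socle of each component. Hence $\tilde Q\ne1$, and $\tilde Q$ projects onto a non-trivial
    normal subgroup of each component. Let $E'$ be the set of those $e$ for which $\tilde Q$ projects onto $S_e$. As a subdirect product
    of non-abelian simple groups, $\tilde Q$ is a product of full diagonal subgroups, one for each class of a partition $\mc{S}$ of $E'$.

    If some class is a singleton $\{e\}$, let $Q$ be the normal closure of $S_e$ in $H$. For each $J$, it contains a minimal normal
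    subgroup of the component at $J$, acting on that coordinate alone. So $Q$ is transitive and $QC_H(Q)$ acts trivially on $\mc{J}$.
    Assume from now on that all classes of $\mc{S}$ have at least two elements.

    Suppose that the components are of type (iii) and that $E'=E$. The stabiliser of a point $z\in Y$ in $\prod_eS_e$ is then also a product
    of full diagonal subgroups. They belong to a partition $\mc{D}$ of $E$ that does not depend on $z$, and its classes have at least two
    elements. Form the bipartite multigraph with vertex set $\mc{S}\sqcup\mc{D}$ and edge set $E$, in which an edge joins the two classes
    containing it. All degrees are at least $2$, so there is a cycle, possibly of length $2$. Two edges $e$ and $e'$ at a common vertex come with an
    isomorphism $S_e\to S_{e'}$, given by $\tilde Q$ or by the stabiliser of $z$. Composing these around a cycle $\gamma$ gives an element
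    $h_\gamma(z)\in\Aut(S)$, well defined up to conjugation and inversion.

    Let $\chi$ be a rational-valued character of $\Aut(S)$ whose restriction to $S$ is irreducible and non-principal. On every coset of $S$,
    the mean of $\chi$ is $0$ and the mean of $\chi^2$ is $1$, by the orthogonality relations. Put $f_\gamma(z)=\chi(h_\gamma(z))$ and
    $f=\sum_\gamma f_\gamma$, where the sum is over all cycles. The function $f$ is $H$-invariant, hence constant. Now let $s$ run through $S_e$.
    If $e$ is not on $\gamma$, then $f_\gamma(sz)=f_\gamma(z)$. If $e$ is on $\gamma$, then $h_\gamma(sz)$ runs through a coset of $S$.
    So each $f_\gamma$ has mean $0$ and mean square $1$ on $Y$, and the functions of different cycles are orthogonal. Thus $f$ has mean $0$
    and is not identically zero, a contradiction.

    In the remaining cases, either the components are of type (i) or (ii), or $\tilde Q$ projects onto one of their two regular minimal normal
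    subgroups. Therefore $|E|\le2|E'|$, and $Y=\prod_{e\in E'}S_e/R_e$ for subgroups $R_e$ of a common index $n$. A Sylow $p$-subgroup of a diagonal
    factor of $\tilde Q$ has an orbit of length $n_p$ on each of the corresponding sets $S_e/R_e$. Being cyclic, it has an orbit of
    length $n_p$ on their product as well. So a Sylow $p$-subgroup of $\tilde Q$ has an orbit of length $n_p^{|\mc{S}|}\le n_p^{|E'|/2}$ on $Y$.
    Every orbit of a Sylow $p$-subgroup of $H$ has length at least $|Y|_p=n_p^{|E'|}$. By \eqref{index},
    \[n_p^{|E'|/2}<p^{|E|/4}\le p^{|E'|/2}.\]
    Hence $p\nmid|Y|$.

    Let $Q$ be any minimal normal subgroup of $H$ inside $\tilde Q$. It is transitive on each $Y_J$, and it induces there a group of order
    divisible by $p$. So its point stabilisers on $Y_J$ are not all equal. For $z\in Y$, let $\nu(z)$ be the number of pairs $(J,J')$ such that
    $z_J$ and $z_{J'}$ have the same stabiliser in $Q$. The function $\nu$ is $H$-invariant, hence constant. For suitable $z$ it counts all
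    pairs of isomorphic $Q$-sets $Y_J\cong Y_{J'}$, and it is never larger. If there were such a pair with $J\ne J'$, then a change of $z_J$
    would lower $\nu$. So there is none, and $C_H(Q)$ acts trivially on $\mc{J}$.
\end{proof}

\begin{prop}\label{prodprop}
    Assume $(*)$. Let $U$ be a full group, and let $\mc{J}$ be a $\ov{U}$-invariant set of non-empty subsets of $I$. Let $U$ act transitively
    on the product $Y=\prod_{J\in\mc{J}}Y_J$, with its natural action on $\mc{J}$, and let $y\in Y$. Suppose that, for each $J$, every point
    that differs from $y$ only in the coordinate $J$ has the form $u(y)$ with $\bar u\in\bigcap_{i\in J}N_i$. Then $U_y$ is full.
\end{prop}
\begin{proof}
    We use induction on $|Y|$, and may assume that $\mc{J}\ne\emptyset$ and that all $|Y_J|>1$. The hypothesis implies that the components
    are transitive. Suppose that $U$ is intransitive on $\mc{J}$ or that a component is imprimitive. Then $Y$ has a proper non-trivial
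    quotient that is a product of quotients of the $Y_J$. The hypothesis passes to this quotient, so the stabiliser of the fibre through $y$
    is full. The hypothesis also passes to the action of that stabiliser on the fibre, and induction applies again. So we may assume
    that $U$ is transitive on $\mc{J}$ and has primitive components.

    If $\mc{J}=\{I\}$, then $M$ is transitive, because $\bigcap_{i\in I}N_i=1$, and we are done. Otherwise $F$, being transitive on $I$,
    stabilises no $J\in\mc{J}$.

    Suppose that the components are of affine type. Then each $Y_J$ is a vector space over $\mb{F}_p$ with origin $y_J$, and $U$ acts affinely
    on $\bigoplus_JY_J$. Each $Y_J$ is an irreducible module for the stabiliser of $J$, in which $M$ is normal. So the sum is a semisimple
    $M$-module. Put $A_i=\bigoplus_{J\ni i}Y_J$. The elements $u$ with $\bar u\in N_i$ and $u(0)\in A_i$ form a subgroup. Its orbit through $0$
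    contains $Y_J$ for every $J\ni i$. It therefore contains $u(Y_{\bar u^{-1}J})=u(0)+Y_J$ for every $u$ in the subgroup, and so it equals $A_i$.
    Now Proposition~\ref{affprop} applies.

    Otherwise, let $H$ and $M^Y$ be the images of $U$ and $M$ in $\Sym(Y)$, and take $Q$ as in Lemma~\ref{product}. We claim that
    $Q\le M^Y$. If not, then $M^Y$ centralises $Q$, and $Q$ is a minimal normal subgroup of the quotient $H/M^Y$ of $\ov{U}$. The image of $F$
    in this quotient is normal and is a product of non-abelian simple groups, so it induces only inner automorphisms on $Q$. Hence the
    preimage of $F$ in $U$ maps into $QC_H(Q)$, which acts trivially on $\mc{J}$. This contradiction proves the claim.

    If $Q$ is transitive, then $U=MU_y$ and we are done. Otherwise some prime $p$ divides $|Q|$ but not $|Y|$, so $Q_y$ contains a Sylow
    $p$-subgroup $C\ne1$ of $Q$. The set $Y'$ of fixed points of $C$ is a product of subsets of the $Y_J$, and $y\in Y'\ne Y$. Let $U'$ be the
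    preimage of $N_H(C)$ in $U$. By the Frattini argument $U=MU'$, so $U'$ is full. If $u(y)\in Y'$, then $u^{-1}Cu$ is a Sylow subgroup of
    $Q_y$, so $um\in U'$ for some $m\in M_y$. The elements $u$ and $um$ have the same image in $\Gamma$ and agree on $y$. Therefore $U'$ is
    transitive on $Y'$ and satisfies the hypothesis. By induction $U'_y$ is full, and hence so is $U_y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{system}]
    Take a counterexample with $|B|$ minimal. Passing to the classes of an invariant partition, we may assume that the action on $I$ is
    primitive. Subject to this, let $|B_i|$ be minimal. Then $(*)$ holds and $(B,\circ)$ is full.

    For one $i$, choose a subgroup $L_i<B_i$ that is maximal subject to being normal in $(B,+)$ and $\lambda$-invariant under the stabiliser
    of $i$. Put $L_{ai}=\lambda_a(L_i)$ and $L=\sum_{j\in I}L_j$. Then $L$ and the $L_j$ form a square-free system with index set $I$.
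    The minimality of $|B_i|$ gives $L\ne B$, and the minimality of $|B|$ shows that $L$ is intransitive on $I$.

    The group $(B,\circ)$ acts transitively on the additive group $A=B/L$ by
    \[a\cdot(b+L)=a+\lambda_a(b)+L,\]
    and the stabiliser of $0$ is $L$. The image $A_i$ of $B_i$ in $A$ is non-zero. So it is isomorphic to $B_i/L_i$, which is
    characteristically simple.

    Suppose that $A_i$ is an elementary abelian $p$-group. Then $A$ is a $p$-group, so $A_i$ meets the centre of $A$ non-trivially.
    By the choice of $L_i$, it is central. Thus $A$ is a vector space, and $A_i$ is an irreducible module for the stabiliser of $i$,
    in which $M$ is normal. Hence $A$ is a semisimple $M$-module, and the hypotheses of Proposition~\ref{affprop} hold.

    Otherwise $A$ is a direct product of non-abelian simple groups. For $\emptyset\ne J\s I$, let $Y_J$ be the product of those simple factors
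    that lie in $A_i$ exactly when $i\in J$. Then $(B,\circ)$ acts on the product $A=\prod_JY_J$. Since $Y_J$ is perfect, it lies in the
    iterated commutator of the $A_i$ with $i\in J$. So it lies in the image of $\bigcap_{i\in J}B_i$, and the hypotheses of
    Proposition~\ref{prodprop} hold.

    In both cases $L$ is full, hence transitive on $I$. This is a contradiction.
\end{proof}

\begin{cor}\label{consequences}
    \phantom{}
    \begin{enumerate}
        \item There is an indecomposable square-free solution of cardinality $n$ if and only if there is a connected quandle of
        cardinality $n$. In particular, there is none of cardinality $2p$ for a prime $p>5$.
        \item A square-free solution with $|X|>1$ and $\mc{C}$ nilpotent is decomposable.
    \end{enumerate}
\end{cor}
\begin{proof}
    Part (1) follows from Theorem~\ref{main} and McCarron's theorem that there is no connected quandle of order $2p$ for $p>5$;
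    see \cite{HSV}. In (2), the group $\mc{C}$ is generated by elements with fixed points, so it is not transitive.
\end{proof}

\section{Simple square-free solutions}\label{secSimple}

In this section we prove Theorem~\ref{simple}. Let $(X,r)$ be simple and square-free, with $|X|\ge3$. A square-free Lyubashenko solution is
the flip map, which is decomposable. So we may regard $X$ as an additive generating set of $B=\mc{G}(X,r)$. By Theorem~\ref{main},
it is a single conjugacy class of $(B,+)$. The elements $x-y$, with $x,y\in X$, are therefore commutators. As $(B/V,+)$ is cyclic,
$V$ is the commutator subgroup of $(B,+)$.

Assume that $(V,+)$ is not perfect. Choose $K$ maximal among the $\lambda$-invariant normal subgroups of $(B,+)$ with $[V,V]_+\le K<V$.
Then $W=V/K$ is a vector space over some $\mb{F}_p$. All $\sigma_x$ with $x\in X$ induce the same automorphism $t$ of $W$. By \eqref{basic},
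it commutes with the automorphism $\beta_a$ induced by $\lambda_a$, for every $a\in B$. The group generated by $t$ and the $\beta_a$ is irreducible
on $W$. Since $W$ is the commutator subgroup of $B/K$, the map $1-t$ is bijective. Hence the image $\ov{X}$ of $X$ in $B/K$ is a full coset
of $W$. We regard it as an affine space. Then $\lambda_a$ acts on $\ov{X}$ as an affine map with linear part $\beta_a$, and
\[\sigma_x(\eta)=\bar x+t(\eta-\bar x)\qquad\text{for }x\in X\text{ and }\eta\in\ov{X}.\]
The set $\ov{X}$ is a quotient of the derived quandle. The point is to show that it is also a quotient of the solution.

For $\xi\in\ov{X}$, let $X_\xi$ be its fibre in $X$, and put
\[K_\xi=\free{x-y:x,y\in X_\xi}_+,\qquad K_0=\sum_{\xi\in\ov{X}}K_\xi\le K.\]
Conjugation by $K$ preserves $X_\xi$. So $K_\xi$ is normal in $K$, and $[K,x]_+\le K_\xi$ for $x\in X_\xi$. The maps $\lambda_a$ and $\sigma_a$
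permute the $K_\xi$ as they permute $\ov{X}$. Since the solution is square-free, $\lambda_x$ fixes $\xi$ for $x\in X_\xi$, and by
Lemma~\ref{span} all of $K_\xi$ fixes $\xi$. Thus $K_0$ and the $K_\xi$ form a square-free system with index set $\ov{X}$.

\begin{lem}\label{fibres}
    \phantom{}
    \begin{enumerate}
        \item $V/K_0$ is a $p$-group.
        \item If $Y\s\ov{X}$ lies in no proper affine subspace, then $K_0=\sum_{\xi\in Y}K_\xi$.
    \end{enumerate}
\end{lem}
\begin{proof}
    (1) The subgroup $K/K_0$ is central in $B/K_0$. So $V/K_0$ is nilpotent, and its Hall $p'$-subgroup is central in $B/K_0$. Factor
    out the Sylow $p$-subgroup of $V/K_0$. The resulting quotient of $(B,+)$ is cyclic modulo its centre, hence abelian. So the image of
    its commutator subgroup $V$ is trivial.

    (2) Let $C=\sum_{\xi\in Y}K_\xi$ and $Z=\{\xi:K_\xi\le C\}\supseteq Y$. If $\xi\in Z$ and $x\in X_\xi$, then $[K,x]_+\le C$, so $x$ normalises $C$.
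    Hence $Z$ is closed under $(\xi,\eta)\mapsto\xi+t(\eta-\xi)$. Take the origin in $Z$. Then $tZ=Z=(1-t)Z$, and so $Z$ is closed under addition.
    Therefore $Z=\ov{X}$.
\end{proof}

\begin{lem}\label{translations}
    $\beta_a=1$ for all $a\in V$.
\end{lem}
\begin{proof}
    Let $\ell\ne p$ be a prime, and let $P$ be a sub skew left brace of $K_0$ of order $|K_0|_\ell$. By Lemma~\ref{fibres}(1), it is a Sylow
    $\ell$-subgroup of $(V,\circ)$. It fixes a point of $\ov{X}$, which we take as the origin. Suppose that $P$ acts non-trivially on $\ov{X}$.
    By Maschke's theorem, $\ov{X}$ has a non-trivial irreducible quotient module. Let $\mc{O}$ be a non-zero orbit of $P$ in that quotient,
    and let $Y\s\ov{X}$ be its preimage. The differences of elements of $\mc{O}$ span a non-zero submodule, so $Y$ lies in no proper affine subspace.
    By Lemmas~\ref{fibres}(2) and~\ref{sylow}, the group $P$ is generated by elements that fix a point of $Y$, and hence a point of $\mc{O}$.
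    This is impossible, since $P$ is an $\ell$-group and $|\mc{O}|>1$.

    So $(V,\circ)$ induces a $p$-group on $\ov{X}$. As $V$ is an ideal, $\{\beta_a:a\in V\}$ is a normal $p$-subgroup of an irreducible group
    in characteristic $p$. It is therefore trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{simple}]
    Assume that $(V,+)$ is not perfect, and keep the notation above. All elements of $X$ lie in one coset of the ideal $V$. By
    Lemma~\ref{translations}, the map $\beta=\beta_x$ does not depend on $x\in X$. Since $\lambda_x$ fixes $\bar x$, we obtain
    \[\lambda_x(\eta)=\bar x+\beta(\eta-\bar x)\qquad\text{for }\eta\in\ov{X}.\]
    Thus the actions of $\lambda_x$ and $\sigma_x$ on $\ov{X}$ depend only on $\bar x$. As
    $\rho_y(x)=\lambda_{\lambda_x(y)}^{-1}\sigma_{\lambda_x(y)}(x)$, the map $r$ induces a solution on $\ov{X}$. By simplicity, $X=\ov{X}$.

    The commuting maps $\beta$ and $t$ act irreducibly on $W$, so they generate a field over which $W$ has dimension one. The relation
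    $x+y=y+\sigma_y(x)$ in $B$ gives
    \[\lambda_x\lambda_{\lambda_x^{-1}(y)}=\lambda_y\lambda_{\lambda_y^{-1}\sigma_y(x)}.\]
    Each $\lambda_z$ is the homothety with centre $z$ and ratio $\beta$. So this equation reads
    $\lambda_y\lambda_x=\lambda_{\sigma_y(x)}\lambda_y$, that is, $\lambda_{\lambda_y(x)}=\lambda_{\sigma_y(x)}$. Either $\beta=1$, or the centres agree and
    $\beta=t$. In both cases the field is $\mb{F}_p(t)$, and we obtain the two solutions \eqref{affine}.

    Conversely, both maps in \eqref{affine} are square-free solutions with derived quandle $x\triangleleft y=tx+(1-t)y$. This quandle is
    simple \cite{AG}, so the solutions are simple. For them $\mc{C}$ is solvable and $|X|$ is a prime power.

    Finally, let $(X,r)$ be any simple square-free solution with $|X|\ge3$. The group $\mc{C}$ is isomorphic to $(B,+)$ modulo its centre. So
    $(B,+)$ is solvable if $\mc{C}$ is. It is also solvable if $|X|$ is a prime power, because a group generated by a conjugacy class of
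    prime power size is solvable \cite{Ka}. In both cases the non-zero group $(V,+)$ is not perfect.
\end{proof}

\section{Examples}\label{secEx}

The first two examples come from exact factorisations. Let $G=HK$ be a group, written multiplicatively, with $H\cap K=1$. The operation
$(hk)\circ g=hgk$ defines a skew left brace with additive group $G$ \cite{GV}, and $\lambda_{hk}(g)=k^{-1}gk$. Every conjugacy class $X$ of $G$ is
a subsolution, and its derived rack is the conjugation quandle. It is square-free if and only if each $x=hk\in X$ commutes with its factor $k$.

In both examples, $E=\mb{F}_2^m$ with $m\ge3$, and $\tau_v\in\Sym(E)$ is the translation by $v\in E$.

\begin{ex}\label{ex1}
    Let $G=\Sym(E)$, let $H$ be the stabiliser of $0$, and let $K$ be the group of translations. Let $X$ be the class of transpositions.
    A transposition that fixes $0$ lies in $H$. The transposition $(0\;v)$ has $K$-factor $\tau_v$, and it commutes with $\tau_v$. So we
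    obtain a square-free solution of cardinality $2^{m-1}(2^m-1)$. It is simple, because its derived quandle is simple \cite{AG}.
    Some of the maps $\lambda_x$ are trivial and some are not. Hence the solution has neither the form $(y,x\triangleleft y)$ nor the form
    $(y\triangleleft x,x)$. This shows that the hypothesis on $V$ in Theorem~\ref{simple} cannot be dropped.
\end{ex}

\begin{ex}\label{ex2}
    Let $A$ be the group of vectors of even weight in $\mb{F}_2^E$, which has basis $(e_u)_{u\in E}$, and let $G=A\rtimes\Sym(E)$.
    The homomorphism $\phi\colon A\to E$ given by $\phi(a)=\sum_ua_uu$ is invariant under the translations. So
    $H=\{a\tau_{\phi(a)}:a\in A\}$ is a subgroup, and $G=HK$ is an exact factorisation with $K=\Sym(E)$. The conjugacy class $X$ of a
    transposition consists of the elements
    \[x_{uv}=(u\;v)\qquad\text{and}\qquad x'_{uv}=(e_u+e_v)(u\;v).\]
    Their $K$-factors are $(u\;v)$ and $\tau_{u+v}(u\;v)$. The latter fixes $u$ and $v$, so it commutes with $x'_{uv}$. We obtain a
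    square-free solution of cardinality $2^m(2^m-1)$. Its derived quandle maps onto that of Example~\ref{ex1}, so it is not simple.

    The solution is nevertheless simple. Suppose that an epimorphism identifies two distinct elements $x$ and $y$. If they lie over the same
    transposition $(u\;v)$, then it also identifies $\lambda_x(z)$ and $\lambda_y(z)$ for all $z\in X$. For suitable $z$ these lie over different
    transpositions, since $\tau_{u+v}$ is not central in $\Sym(E)$. So we may assume that $x$ and $y$ lie over different transpositions.
    Conjugation by the normal closure of $xy^{-1}$ preserves every fibre of the epimorphism. This normal closure is $A\rtimes\Alt(E)$, which is
    transitive on $X$. Hence the epimorphism is constant. So Theorem~\ref{main} has no analogue with simplicity in place of indecomposability.
\end{ex}

Camp-Mora and Sastriques \cite{CS} showed that, for involutive solutions, square-freeness in Rump's theorem can be weakened to the condition
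that the order of $\mf{q}$ is coprime to $|X|$. The last example shows that Theorem~\ref{main} cannot be extended in this way.

\begin{ex}
    Let $\Delta$ be the set of transpositions in $\Sym(3)$, and let $X=\Delta\times\{1,2,3\}$. Put
    \[r((a,i),(b,j))=((b,a(j)),(bab,b(i))).\]
    This is a subsolution of the solution of the semidirect product $\mb{F}_2^3\rtimes\Sym(3)$ of trivial skew left braces. It is indecomposable,
    and its diagonal map $\mf{q}(a,i)=(a,a(i))$ has order $2$, which is coprime to $|X|=9$. However, $\sigma_{(b,j)}(a,i)=(bab,i)$,
    so the derived quandle has three components.
\end{ex}

\end{document}
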